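\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\wg}{\mathfrak w}
\newcommand{\ol}{\overline}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Primary ideals by Kirillov induction]
{Primary ideals for nilpotent Lie groups\\ by Kirillov induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

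\begin{abstract}
Belti\c t\u a and Ludwig described the primary ideals of $L^1(G)$, for a simply
connected nilpotent Lie group $G$, by finite dimensional spaces of polynomials.
We give a short proof of their theorem that makes no use of the enveloping
algebra. The main step is an induction on $\dim G$, which needs only a Taylor
formula in one central variable and a partial Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\exp\g$ be a connected, simply connected nilpotent Lie group of dimension
$n\ge1$, and fix $\pi\in\widehat G$. The closed two-sided ideals of $L^1(G)$ with
hull $\{\pi\}$ are called primary. They form a family $\Ic^\pi$ with a largest
element $\ker\pi$ and a smallest element $j(\pi)$. Ludwig determined $\Ic^\pi$ for
groups of step $3$ in \cite{Lu83a}, and proved in \cite{Lu83b} that the algebra
$\ker\pi/j(\pi)$ is always nilpotent. For weighted group algebras, the
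corresponding problem is treated in \cite{AL04} for characters and in
\cite{LMP13} for flat orbits.

The general case is due to Belti\c t\u a and Ludwig \cite{BL}. They found a finite
dimensional translation invariant space $\Pc_0$ of polynomials such that the
Schwartz functions $f$ with $\pi(pf)=0$ for all $p\in\Pc_0$ form a dense subspace
of $j(\pi)$. From this they obtained a bijection between $\Ic^\pi$ and the
invariant subspaces of a space $\Pc_Q^\pi\subset\Pc_0$. Their proof, the only one
known to us, rests on two structure theorems. One is Pedersen's system of
generators for the ideal $\ker d\pi$ of the enveloping algebra \cite{Pe84}. The
other is du Cloux's identity $\ker\pi\cap\Sc(G)=\ker d\pi*\Sc(G)$ \cite{dC87}.
A function is expanded in powers of each generator in turn, and the remainders
are followed through nested inductions.

In this paper we prove the same results without either structure theorem. We
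make the induction on the group, and we apply it to a statement about the
Schwartz algebra alone: if $\pi(pf)=0$ for all $p$ of degree at most $C_nN$, then
$f$ lies in the Schwartz closure of $(\ker\pi\cap\Sc(G))^N$
(Proposition~\ref{key}). The constant $C_n$ is explicit and depends only on $n$.
At each stage we expand in a single central vector field, and this commutes with
convolution. The description of $j(\pi)$ follows at once (Theorem~\ref{minimal}).
We then deduce the classification (Theorems~\ref{corner} and~\ref{class}) and the
density of the Schwartz functions in every primary ideal
(Corollary~\ref{dense}). In that part we keep the plan of \cite{BL}, which is to
compress by an idempotent, but Wiener's property lets us omit the construction of
maximal projections and the approximations by functional calculus. We do not
address the problem, raised in \cite{BL}, of computing $\Pc_Q^\pi$ from the
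coadjoint orbit.

The results on nilpotent groups that we use without proof are stated in
Subsections~\ref{kir} and~\ref{known}. Proposition~\ref{key} needs only those of
Subsection~\ref{kir}.

\subsection{Notations}
Polynomials on $G$, their degrees, and the Schwartz algebra $\Sc(G)$ are defined
in exponential coordinates. Ideals are two-sided linear ideals, and a product of
subspaces of an algebra means the linear span of the products. We write
$\dual{\psi}{f}=\int_G\psi f$, $\check f(u)=f(u^{-1})$ and
$\lambda(x)\rho(y)\psi(u)=\psi(x^{-1}uy)$. The annihilator in $L^\infty(G)$ of
$I\subset L^1(G)$ is $I^\perp$. We put $\m=\ker\pi\cap\Sc(G)$ and
\[
 V_k(\pi)=\{f\in\Sc(G)\mid \pi(pf)=0\text{ for all polynomials $p$ with }
 \deg p\le k\}.
\]

\subsection{Kirillov's lemma}\label{kir}
Suppose that $n\ge2$, that the centre of $\g$ is $\R Z$, and that
$\pi(\exp zZ)=e^{iz}$. Then there are $X,Y\in\g$ with $[X,Y]=Z$ such that the
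centralizer $\g_0$ of $Y$ is an ideal and $\g=\R X\oplus\g_0$. Moreover
$\pi\simeq\ind_{G_0}^G\pi_0$ for an irreducible unitary representation $\pi_0$ of
$G_0=\exp\g_0$ (see \cite{Ki62}, or \cite[\S\S1.1, 2.3]{CG90}).

Put $x_t=\exp tX$. Since $Y$ is central in $\g_0$ and $\Ad(x_t)Y=Y+tZ$, we can
conjugate $\pi_0$ by some $x_t$ so that
\begin{equation}\label{chi}
 \pi_0(\exp(yY+zZ))=e^{iz},\qquad y,z\in\R.
\end{equation}

\subsection{Known facts about $L^1(G)$}\label{known}
The hull of an ideal is the set of all $\sigma\in\widehat G$ that vanish on it.
\begin{itemize}
\item[(a)] There is a smallest closed ideal $j(\pi)$ with hull $\{\pi\}$
\cite{Lu80}. The space $\m$ is dense in $\ker\pi$, and there is $N_\pi\ge1$ such
that $(\ker\pi)^N$ is a dense subspace of $j(\pi)$ for all $N\ge N_\pi$
\cite{Lu83a,Lu83b}. Hence so is $\m^N$.
\item[(b)] Wiener's property holds: a closed ideal with empty hull is all of
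$L^1(G)$ \cite{Le76}.
\item[(c)] For every smooth unit vector $\xi$ of $\pi$, the orthogonal projection
onto $\C\xi$ belongs to $\pi(\Sc(G))$ \cite{Ho77}.
\end{itemize}

\subsection{Polynomials and convolution products}
By the Campbell--Baker--Hausdorff formula, $\log(u_1\cdots u_L)$ is a polynomial
of degree at most $n$ in $(\log u_1,\dots,\log u_L)$, however large $L$ is. This
gives the following variant of \cite[Lemma~2.3]{BL}.

\begin{lemma}\label{leibniz}
If $\deg p\le k$ and $N\ge1$, then $p\,\m^{N+nk}\subset\m^N$.
\end{lemma}

\begin{proof}
Let $L=N+nk$ and $f_1,\dots,f_L\in\m$. Each monomial of $p(u_1\cdots u_L)$
involves at most $nk$ of the $u_l$. So $p\,(f_1*\dots*f_L)$ is a sum of products
$(p_1f_1)*\dots*(p_Lf_L)$ in which at least $N$ of the polynomials $p_l$ are
constant. As $\m$ is an ideal of $\Sc(G)$, these products lie in $\m^N$.
\end{proof}

\section{The smallest primary ideal}

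In this section a bar denotes closure in the Schwartz topology.

\subsection{A Taylor formula along the centre}
Let $Z\ne0$ be central in $\g$. By Schur's lemma, $\pi(\exp zZ)=e^{i\mu z}$ for
some $\mu\in\R$. Define
\[
 Df(u)=\frac{d}{dz}\Big|_{z=0}e^{i\mu z}f(u\exp zZ),\qquad f\in\Sc(G).
\]
Then $Df\in\m$ and $D(f*f')=Df*f'=f*Df'$. Choose a real linear form $\zeta$ on
$\g$ with $\zeta(Z)=1$, and view it as a multiplication operator on $\Sc(G)$.
In exponential coordinates $D=e^{-i\mu\zeta}\partial_Ze^{i\mu\zeta}$. Hence
$D\zeta-\zeta D=1$ and, by taking primitives in the direction $Z$,
\begin{equation}\label{range}
 D\Sc(G)=\Big\{f\in\Sc(G)\ \Big|\ \int_\R f(u\exp zZ)e^{i\mu z}\,dz=0
 \text{ for all }u\in G\Big\}.
\end{equation}

The next lemma allows us to work modulo $D\Sc(G)$. Its proof is the transposed
form of the classical Taylor formula for a locally nilpotent derivation (see
\cite[\S4.7]{Di77}), familiar also from Kashiwara's lemma. Similar commutation
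relations are used in \cite{BL} for Pedersen's generators.

\begin{lemma}\label{taylor}
Let $N\ge1$, $L=(n+1)N$ and $f\in\Sc(G)$. If $\zeta^rf\in\ol{\m^L+D\Sc(G)}$ for
$0\le r<N$, then $f\in\ol{\m^N}$.
\end{lemma}

\begin{proof}
The space $\ol{\m^N}$ is stable under $D$. It contains $D^N\Sc(G)$, because
$D^N(f_1*\dots*f_N)=Df_1*\dots*Df_N$ and $\Sc(G)^N$ is dense in $\Sc(G)$. Put
\[
 \Theta=\sum_{s=0}^{N-1}\frac1{s!}D^s\zeta^s .
\]
By Lemma~\ref{leibniz}, $\Theta(\m^L)\subset\m^N$. Since
$\zeta^sD=D\zeta^s-s\zeta^{s-1}$, the sum $\Theta D$ telescopes to
$D^N\zeta^{N-1}/(N-1)!$. Thus $\Theta$ maps $\ol{\m^L+D\Sc(G)}$ into $\ol{\m^N}$,
and so $\ol{\m^N}$ contains
\[
 \sum_{r=0}^{N-1}\frac{(-1)^r}{r!}D^r\Theta(\zeta^rf)
 =\sum_{r,s=0}^{N-1}\frac{(-1)^r}{r!\,s!}D^{r+s}(\zeta^{r+s}f).
\]
On the right, the terms with $0<r+s<N$ cancel by the binomial formula, and those
with $r+s\ge N$ lie in $D^N\Sc(G)$. The remaining term is $f$.
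\end{proof}

\subsection{Induction on the dimension}
Put $C_0=0$ and $C_n=n(n+1)C_{n-1}+1$. The operator kernels in Case~3 below are a
standard tool in inductions of this kind; compare \cite{Ho77,LLM}.

\begin{proposition}\label{key}
For every $\pi\in\widehat G$ and $N\ge1$ we have $V_{C_nN}(\pi)\subset\ol{\m^N}$.
\end{proposition}

\begin{proof}
We use induction on $n$. Put $L=(n+1)N$ and $k=C_{n-1}L$, so that $C_nN=nk+N$.
For $r<N$, multiplication by $\zeta^r$ maps $V_{nk+N}(\pi)$ into $V_{nk}(\pi)$.
By Lemma~\ref{taylor} it is therefore enough to show, for one choice of $Z$, that
\begin{equation}\label{goal}
 V_{nk}(\pi)\subset\ol{\m^L+D\Sc(G)}.
\end{equation}
If $K$ is a continuous linear map of $\Sc(G)$ onto a Fr\'echet space, with kernel
$D\Sc(G)$, then $K$ is open, and \eqref{goal} is equivalent to
\begin{equation}\label{goalK}
 K(V_{nk}(\pi))\subset\ol{K(\m^L)}.
\end{equation}

\smallskip\noindent
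\emph{Case 1: $n=1$.} Here $V_0(\pi)=\m=D\Sc(G)$ by \eqref{range}.

\smallskip\noindent
\emph{Case 2: $n\ge2$, and $\mu=0$ for some central $Z\ne0$.} Then $\pi$ comes
from a representation $\pi'$ of $G'=G/\exp\R Z$. Integration over $\exp\R Z$ is a
surjective homomorphism $K\colon\Sc(G)\to\Sc(G')$ with kernel $D\Sc(G)$. It
satisfies $\pi'(Kf)=\pi(f)$ and commutes with multiplication by polynomials on
$G'$. Hence $K(V_{nk}(\pi))\subset V_k(\pi')$ and
$K(\m^L)=(\ker\pi'\cap\Sc(G'))^L$, and \eqref{goalK} follows from the induction
hypothesis.

\smallskip\noindent
\emph{Case 3: neither of the above.} The centre is then one dimensional and we can
scale $Z$ so that $\mu=1$. We use the notation of Subsection~\ref{kir}, and put
$\m_0=\ker\pi_0\cap\Sc(G_0)$. For $f\in\Sc(G)$ and $s,t\in\R$ define
$f_{s,t}\in\Sc(G_0)$ by $f_{s,t}(g)=f(x_sgx_{-t})$. In the usual realization of the
induced representation on $L^2(\R,\Hc_{\pi_0})$, the operator $\pi(f)$ has the
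continuous kernel $(s,t)\mapsto\pi_0(f_{s,t})$. So
\begin{equation}\label{slices}
 f\in\m\iff f_{s,t}\in\m_0\text{ for all }s,t.
\end{equation}

We first construct $K$. The ideal $\ag=\R Y+\R Z$ of $\g$ is central in $\g_0$.
Write $\g_0=\wg\oplus\ag$ as vector spaces, let $\chi$ be the character
\eqref{chi} of $A=\exp\ag$, and put
\[
 Rh(g)=\int_Ah(ga)\chi(a)\,da,\qquad h\in\Sc(G_0).
\]
Let $E$ be the space of functions $F$ on $G_0$ with $F(ga)=\chi(a)^{-1}F(g)$ and
$F\circ\exp|_\wg\in\Sc(\wg)$. We identify $E$ with $\Sc(\wg)$ and equip it with
convolution over $G_0/A$. Then $R\colon\Sc(G_0)\to E$ is a continuous
homomorphism, and $\pi_0(h)$ depends only on $Rh$. Define
\[
 Kf(s,t)=R(f_{s,t}).
\]
We have $(f*f')_{s,t}=\int_\R f_{s,r}*f'_{r,t}\,dr$, so Fubini's theorem gives
\begin{equation}\label{mult}
 K(f*f')(s,t)=\int_\R Kf(s,r)*Kf'(r,t)\,dr.
\end{equation}

We claim that $K$ maps $\Sc(G)$ continuously onto
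$\Sc(\R^2,E)=\Sc(\R^2\times\wg)$, with kernel $D\Sc(G)$. Indeed, since
$\Ad(x_t)Y=Y+tZ$, we have for $W\in\wg$
\begin{equation}\label{fourier}
 Kf(s,t)(x_{-t}\exp(W)x_t)
 =\iint f\big(x_{s-t}\exp(W+yY+zZ)\big)e^{iz}e^{-ity}\,dz\,dy.
\end{equation}
On the right we integrate against $e^{iz}$, which is a surjection between
Schwartz spaces with kernel \eqref{range}. We then apply a Fourier transform in
$y$ and an invertible linear substitution, which are isomorphisms. On the left,
write $\Ad(x_{-t})W=\alpha_tW+\beta(t,W)$ according to $\g_0=\wg\oplus\ag$. Here
$\beta$ is polynomial, and $\alpha_t$ is a unipotent one-parameter group on
$\wg\simeq\g_0/\ag$. The left side equals
$\chi(\exp\beta(t,W))^{-1}Kf(s,t)(\exp\alpha_tW)$. So it is obtained from $Kf$ by
a polynomial substitution with polynomial inverse, followed by multiplication by
$e^{i\phi}$ with $\phi$ a real polynomial. Both operations are automorphisms of
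$\Sc(\R^2\times\wg)$, and the claim follows.

Now let $f\in V_{nk}(\pi)$ and fix $s,t$. A polynomial $p_0$ of degree at most $k$
on $G_0$ extends to a polynomial $p_1$ of the same degree on $G$. Then
$p(u)=p_1(x_{-s}ux_t)$ has degree at most $nk$, so
$p_0f_{s,t}=(pf)_{s,t}\in\m_0$ by \eqref{slices}. Thus $f_{s,t}\in V_k(\pi_0)$, and
the induction hypothesis shows that $Kf$ takes its values in $\ol{R(\m_0^L)}$.

Let $(\eta_j)$ be the real orthonormal Hermite functions, and put
$\varepsilon_{jl}(s,t)=\eta_j(s)\eta_l(t)$. The Hermite expansion
$Kf=\sum_{j,l}\varepsilon_{jl}\otimes F_{jl}$ converges in $\Sc(\R^2,E)$, and its
coefficients $F_{jl}=\int_{\R^2}\varepsilon_{jl}\,Kf$ lie in $\ol{R(\m_0^L)}$. So
\eqref{goalK} will follow if $\varepsilon_{jl}\otimes R(h_1*\dots*h_L)\in K(\m^L)$
for all $h_1,\dots,h_L\in\m_0$. Since $K$ is onto, there are
$f_1,\dots,f_L\in\Sc(G)$ with
\[
 Kf_1=\varepsilon_{jl}\otimes Rh_1,\qquad
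 Kf_r=\varepsilon_{ll}\otimes Rh_r\quad(2\le r\le L).
\]
They belong to $\m$ by \eqref{slices}, because $\pi_0$ factors through $R$. By
\eqref{mult}, $K(f_1*\dots*f_L)=\varepsilon_{jl}\otimes R(h_1*\dots*h_L)$, as
required.
\end{proof}

\subsection{A dense ideal in $j(\pi)$}
A two-sided translate of a polynomial of degree $k$ has degree at most $nk$.
Hence there are finite dimensional spaces of polynomials that are invariant under
left and right translations and contain all polynomials of degree at most
$C_nN_\pi$. From now on $\Pc_0$ is any such space. We obtain
\cite[Theorem~2.11]{BL}.

\begin{theorem}\label{minimal}
The space
\[
 J_{\pi,0}=\{f\in\Sc(G)\mid\pi(pf)=0\text{ for all }p\in\Pc_0\}
\]
is a closed ideal of $\Sc(G)$ and contains a power of $\m$. It is contained in
$j(\pi)$ and is dense in $j(\pi)$ for the $L^1$-norm.
\end{theorem}

\begin{proof}
The space is closed and translation invariant, hence an ideal. By
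Lemma~\ref{leibniz} and Proposition~\ref{key},
$\m^L\subset J_{\pi,0}\subset\ol{\m^{N_\pi}}$ for all large $L$. By (a), both outer
spaces have $L^1$-closure $j(\pi)$.
\end{proof}

\section{Classification of the primary ideals}

\subsection{Compression by an idempotent}
Fix a smooth unit vector $\xi$ of $\pi$. Let $P$ be the orthogonal projection onto
$\C\xi$, and let $c(u)=(\pi(u)\xi\mid\xi)$. Fix any $Q\in\Sc(G)$ with
\begin{equation}\label{Q}
 \pi(Q)=P,\qquad Q*Q-Q\in J_{\pi,0}.
\end{equation}
Such functions exist, by the classical lifting of idempotents (used in this
setting in \cite{LMP13,BL}). Indeed, (c) gives $q\in\Sc(G)$ with $\pi(q)=P$, so
that $w=q^2-q\in\m$, powers being taken for convolution. Replacing $q$ by
$3q^2-2q^3$ preserves $\pi(q)$ and replaces $w$ by $4w^3-3w^2$. As $J_{\pi,0}$
contains a power of $\m$, finitely many steps give \eqref{Q}. The maximal
projections used in \cite{BL} satisfy \eqref{Q}, so all that follows applies to
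them.

For $p\in\Pc_0$ let $T_p$ be the tempered distribution $\check Q*(pc)*\check Q$.
Explicitly,
\[
 T_p(f)=\dual{pc}{Q*f*Q}=\big(\pi(p\,(Q*f*Q))\xi\mid\xi\big),\qquad f\in\Sc(G).
\]
Let $B=L^1(G)/j(\pi)$. The class $e$ of $Q$ in $B$ is an idempotent, by
Theorem~\ref{minimal}.

\begin{lemma}\label{finite}
\textup{(i)} The algebra $eBe$ is finite dimensional, and each of its elements is
the class of a Schwartz function.

\textup{(ii)} For each $\psi\in j(\pi)^\perp$ there is $p\in\Pc_0$ with
$\check Q*\psi*\check Q=T_p$ on $\Sc(G)$.
\end{lemma}

\begin{proof}
Suppose that $f\in\Sc(G)$ and $T_p(f)=0$ for all $p\in\Pc_0$. We show that
$h=Q*f*Q$ lies in $J_{\pi,0}$, and hence in $j(\pi)$. Put $p^{x,y}(u)=p(xuy)$. The
translation action of $G\times G$ on $\Pc_0$ is polynomial, hence unipotent. So
$\Pc_0$ has a basis $p_1,\dots,p_d$ such that $p_l^{x,y}-p_l$ always lies in the span
of $p_1,\dots,p_{l-1}$. Assume that $\pi(p_rh)=0$ for $r<l$. Since
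$h-Q*h*Q\in J_{\pi,0}$, we get
\begin{align*}
 \pi(p_lh)&=\pi(p_l\,(Q*h*Q))
 =\iint Q(x)Q(y)\,\pi(x)\pi(p_l^{x,y}h)\pi(y)\,dx\,dy\\
 &=P\pi(p_lh)P=T_{p_l}(f)P=0.
\end{align*}
By induction on $l$, $h\in J_{\pi,0}$.

The map $\Sc(G)\to eBe$ sending $f$ to the class of $Q*f*Q$ therefore has rank at
most $d$. Its range is dense, which gives (i). In (ii), the functional
$f\mapsto\dual{\psi}{Q*f*Q}$ vanishes on the common kernel of
$T_{p_1},\dots,T_{p_d}$, so it is a linear combination of them.
\end{proof}

For $I\in\Ic^\pi$ put $I_Q=e\,(I/j(\pi))\,e$. The next two statements are
\cite[Theorems~3.13 and~3.14]{BL}. We use the standard Morita argument for a full
idempotent.

\begin{theorem}\label{corner}
The map $I\mapsto I_Q$ is an order isomorphism from $\Ic^\pi$ onto the set of ideals
of the finite dimensional algebra $(\ker\pi)_Q$.
\end{theorem}

\begin{proof}
The closed ideal generated by $j(\pi)$ and $Q$ has empty hull, so $BeB$ is dense in
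$B$ by (b). Since $B$ has an approximate identity, every closed ideal $H$ of $B$
satisfies, with closures taken in $B$,
\[
 H=\ol{(BeB)H(BeB)}=\ol{B(eHe)B}.
\]
Conversely, an ideal $M$ of $eBe$ is closed by Lemma~\ref{finite}, and
$e(BMB)e=(eBe)M(eBe)=M$. Hence $e\,\ol{BMB}\,e=M$. So $H\mapsto eHe$ is an order
isomorphism from the closed ideals of $B$ onto the ideals of $eBe$.

The members of $\Ic^\pi$ are the closed ideals between $j(\pi)$ and $\ker\pi$. They
thus correspond to the ideals of $eBe$ contained in $(\ker\pi)_Q$. Finally,
\begin{equation}\label{scalar}
 Q*f*Q-\dual{c}{f}Q\in\ker\pi,\qquad f\in L^1(G).
\end{equation}
Hence $eBe=\C e\oplus(\ker\pi)_Q$, and every ideal of $(\ker\pi)_Q$ is an ideal of
$eBe$.
\end{proof}

\begin{corollary}\label{dense}
Every $I\in\Ic^\pi$ is the $L^1$-closure of $I\cap\Sc(G)$.
\end{corollary}

\begin{proof}
This closure $I'$ is an ideal, and $j(\pi)\subset I'\subset I$ by
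Theorem~\ref{minimal}. Lemma~\ref{finite}(i) gives $I'_Q=I_Q$, so $I'=I$.
\end{proof}

\subsection{Invariant spaces of polynomials}
The following notions are those of \cite{BL}.

\begin{definition}
For $I\in\Ic^\pi$ let
\[
 \Pc_Q^I=\{p\in\Pc_0\mid T_p=\check Q*\psi*\check Q\text{ on }\Sc(G)
 \text{ for some }\psi\in I^\perp\}.
\]
Put $\Pc_Q^\pi=\Pc_Q^{j(\pi)}$ and $\Pc_Q^0=\{p\in\Pc_0\mid T_p=0\text{ on }\m\}$.
If $p\in\Pc_Q^\pi$, then $T_p$ and its translates lie in $j(\pi)^\perp$. So for
$x,y\in G$, Lemma~\ref{finite}(ii) provides ${}_xp_y\in\Pc_Q^\pi$, unique modulo
$\Pc_Q^0$, such that
\[
 T_{{}_xp_y}=\check Q*(\lambda(x)\rho(y)T_p)*\check Q\quad\text{on }\m.
\]
A subspace of $\Pc_Q^\pi$ containing $\Pc_Q^0$ is \emph{invariant} if it contains
all the ${}_xp_y$ whenever it contains $p$.
\end{definition}

We can now prove the classification \cite[Theorem~3.19]{BL}.

\begin{theorem}\label{class}
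The map $I\mapsto\Pc_Q^I$ is an order reversing bijection from $\Ic^\pi$ onto the
set of invariant subspaces of $\Pc_Q^\pi$ that contain $\Pc_Q^0$.
\end{theorem}

\begin{proof}
Write $M=(\ker\pi)_Q$. For $p\in\Pc_Q^\pi$ we regard $T_p$ as a bounded functional on
$B$; it satisfies $T_p(b)=T_p(ebe)$. Let $\tau(p)$ be its restriction to $M$. By the
Hahn--Banach theorem and Lemma~\ref{finite}(ii), the map
$\tau\colon\Pc_Q^\pi\to M^*$ is onto. Moreover
\begin{equation}\label{ann}
 \Pc_Q^I=\{p\in\Pc_Q^\pi\mid\tau(p)=0\text{ on }I_Q\},\qquad I\in\Ic^\pi.
\end{equation}
Here the inclusion $\subset$ is clear, and for the other one we take $\psi=T_p$.

In particular $\ker\tau=\Pc_Q^{\ker\pi}\subset\Pc_Q^0$. Conversely, let
$p\in\Pc_Q^0$. For $f\in\Sc(G)$, \eqref{Q} and \eqref{scalar} give
$T_p(f)=T_p(Q*f*Q)=\dual{c}{f}T_p(Q)$. So $T_p$ is a multiple of
$c=\check Q*c*\check Q$, and $c\in(\ker\pi)^\perp$. Thus $\ker\tau=\Pc_Q^0$, and
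$\tau$ identifies $\Pc_Q^\pi/\Pc_Q^0$ with $M^*$.

Let $\delta_x$ be the point mass at $x\in G$, and let $e_x$ be the class of
$Q*\delta_x*Q$. The $e_x$ span the finite dimensional algebra $eBe$, because the class
of $Q*f*Q$ is $\int_Gf(x)e_x\,dx$. For $p\in\Pc_Q^\pi$ and $b\in M$ we have
\[
 \tau({}_xp_y)(b)=T_p(\delta_{x^{-1}}*b*\delta_y)=\tau(p)(e_{x^{-1}}\,b\,e_y).
\]
So the invariant subspaces correspond under $\tau$ to the $eBe$-sub-bimodules of
$M^*$. These are exactly the annihilators of the ideals of $M$. The result now
follows from \eqref{ann} and Theorem~\ref{corner}.
\end{proof}

\end{document}
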